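\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\newtheorem*{criterion}{Theorem~\ref{thm:criterion}}
\newtheorem*{finding}{Theorem~\ref{thm:finding}}
\newtheorem*{counting}{Theorem~\ref{thm:counting}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calF}{\mathcal{F}}

\title{Virtually overtwisted contact structures on finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

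\begin{document}

\begin{abstract}
Every tight contact structure on a finite cover of the $3$-torus is universally tight. We show that this is exceptional. Every closed oriented irreducible $3$-manifold that is neither spherical nor flat, and in particular every closed hyperbolic one, has a finite cover with a tight contact structure that is virtually overtwisted. In the hyperbolic case these structures are weakly fillable, and their number grows at least exponentially with the degree along a sequence of covers.
\end{abstract}

\maketitle

\section{Introduction}

Tightness of a contact structure on a $3$-manifold need not survive passage to a cover. A tight structure is {\em universally tight} if its lift to the universal cover is tight, and it is {\em virtually overtwisted} if its lift to some finite cover is overtwisted. Contact structures that approximate taut foliations are of the first kind \cite{ET98}. Gompf showed that boundaries of Stein surfaces are often of the second \cite{Gom98}.

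Where tight structures have been classified, we know which kinds occur. Giroux and Honda found virtually overtwisted structures on many lens spaces, torus bundles and circle bundles \cite{Gir00,Gir01,Hon00a,Hon00b}. There are none on $T^3$ \cite{Kan97}, nor on $S^3$ or $S^1\times S^2$ \cite{Eli92}.

Much less is known for hyperbolic manifolds. A closed one has finitely many tight structures up to isotopy \cite{CGH09}, and Bowden and Colin recently bounded the number of its Anosov flows in terms of the number that are universally tight \cite{BC26}. Virtually overtwisted examples have come from manifolds that are given to us by a convenient surgery description, such as the surgeries on the figure-eight knot studied by Conway and Min \cite{CM20}. A hyperbolic manifold chosen in advance comes with no such description, and neither do its covers.

\medskip
Throughout, $3$-manifolds are oriented, closed ones and their covers are connected, and contact structures are positive and cooriented. The term `virtually overtwisted' always includes tightness. A closed manifold is {\em spherical} if it is finitely covered by $S^3$, and {\em flat} if it is finitely covered by $T^3$.

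By geometrization, fundamental groups of closed $3$-manifolds are residually finite \cite{Hem87}. An overtwisted disk in the universal cover therefore embeds in a finite cover, which gives the following familiar dichotomy.

\begin{lemma}\label{lem:dichotomy}
A tight contact structure on a closed $3$-manifold is virtually overtwisted if and only if it is not universally tight. \qed
\end{lemma}

Every closed hyperbolic $3$-manifold has a finite cover that fibers over the circle \cite{Ago13}, and so has a finite cover with a universally tight structure. We ask about the other half of the dichotomy.

\begin{question}\label{ques:main}
Which closed $3$-manifolds carry a virtually overtwisted contact structure? Does every closed hyperbolic $3$-manifold have a finite cover that does?
\end{question}

A fibration does not help directly. Honda, Kazez and Mati\'c showed that on a closed hyperbolic surface bundle, every tight structure whose Euler class is extremal on the fiber is universally tight \cite{HKM03}. We will instead use norm-minimizing surfaces that fail to be fibers in a controlled way: a curve on the surface has a root in the ambient manifold. These come from subgroups that Sun, and later Chu and Groves, constructed to produce torsion in the homology of covers.

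\begin{theorem}[\cite{Sun15,CG23}]\label{thm:sun}
Let $M$ be a closed irreducible $3$-manifold that is hyperbolic or has a hyperbolic JSJ piece, and let $n\geq 2$. There is a compact connected oriented surface $S$, with $\chi(S)<0$ and two boundary components $\bdry_1S$ and $\bdry_2 S$, such that
\[ H=\langle \pi_1(S),c_1,c_2 \mid c_1^n=\bdry_1S,\ c_2^n=\bdry_2S\rangle \]
embeds in $\pi_1(M)$ as a retract of a finite index subgroup.
\end{theorem}

Here $H$ is the fundamental group of the $2$-complex $X_n$ of those papers, obtained by dividing each boundary circle of $S$ by a rotation of order $n$. Sun treats closed hyperbolic manifolds, and Chu and Groves treat the general case.

\subsection{Stable universal tightness}

Say that a closed $3$-manifold is {\em stably universally tight} if it has a finite cover $M'$ such that every tight contact structure on every finite cover of $M'$ is universally tight. Our main theorem determines these manifolds, and thereby answers Question~\ref{ques:main} up to finite covers.

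\begin{maintheorem}
\leavevmode
\begin{itemize}
\item[(i)] A closed irreducible $3$-manifold that is neither spherical nor flat has a finite cover with a virtually overtwisted contact structure.
\item[(ii)] A closed $3$-manifold is stably universally tight if and only if each of its prime summands is spherical, flat, or $S^1\times S^2$.
\end{itemize}
\end{maintheorem}

The orientation is arbitrary and is fixed in advance. The principal case is that of a manifold with a hyperbolic piece, which we handle with the following notion.

\begin{defn}
Let $\Sigma$ be a closed oriented surface whose components have genus at least $2$. Let $C_1,\dots,C_m$ be disjoint simple closed curves in $\Sigma$, each non-separating in its component. A {\em twisted product} is the manifold $W$ obtained from $\Sigma\times[-1,1]$ by Dehn surgery on the curves $C_i\times\{0\}$, with rational {\em coefficients} $r_i<0$ measured against the surface framing. Its {\em cores} are the cores of the surgery solid tori.

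Suppose $W$ is embedded in a closed irreducible $3$-manifold $M$, preserving orientation. Orient both halves of $\Sigma\times\{-1,1\}$ as $\Sigma$. Then $W$ is {\em taut} in $M$ if this surface minimizes the Thurston norm in its homology class and no non-empty union of its components is null-homologous.
\end{defn}

The proof then has a contact half and a topological half.

\begin{criterion}
Suppose a closed irreducible $3$-manifold $M$ contains a taut twisted product with $r_1=\dots=r_k=-3$ for some $k\geq1$. Then $M$ has a weakly fillable, virtually overtwisted contact structure. If the corresponding $k$ cores are linearly independent in $H_1(M;\Q)$, then it has at least $3^k-2^k$ of them with distinct Euler classes.
\end{criterion}

\begin{finding}
A closed irreducible $3$-manifold that is hyperbolic or has a hyperbolic JSJ piece has a finite cover containing a connected taut twisted product with $r_1=-3$.
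\end{finding}

Applying these to a sufficiently deep cover gives the following.

\begin{cor}\label{cor:hyperbolic}
Every closed hyperbolic $3$-manifold has finite covers of arbitrarily large injectivity radius that carry weakly fillable, virtually overtwisted contact structures. \qed
\end{cor}

\begin{remark}
Surgeries on curves in a fiber of a surface bundle are the source of Yazdi's counterexamples to the Euler class one conjecture \cite{Yaz20}. Sivek and Yazdi used Legendrian surgery to put weakly fillable structures on those manifolds \cite{SY23}. Theorem~\ref{thm:criterion} follows their strategy, with a norm-minimizing surface in place of the fiber. Overtwistedness in a cover is detected by Gompf's observation about mixed stabilizations \cite[Proposition 5.1]{Gom98}. The main new step is Theorem~\ref{thm:finding}, which finds this configuration, with the required sign, in a cover of a given manifold.
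\end{remark}

Our results settle the second part of Question~\ref{ques:main}, but they settle the first part only up to finite covers. We have no bound on the degree of the cover, and we cannot answer the following.

\begin{question}
Does every closed hyperbolic $3$-manifold with $b_1>0$ itself carry a virtually overtwisted contact structure?
\end{question}

\subsection{Growth in covers}

The cover in Corollary~\ref{cor:hyperbolic} can be chosen to contain many independent twisted products.

\begin{counting}
For each closed hyperbolic $3$-manifold $M$ there is an integer $d$ with the following property. For every $k\geq1$, some cover of $M$ of degree $dk$ carries at least $3^k-2^k$ weakly fillable, virtually overtwisted contact structures that are pairwise non-homotopic as oriented plane fields.
\end{counting}

\begin{question}
Can these structures be taken to be Stein fillable?
\end{question}

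For non-geometric graph manifolds, the structures we construct are Stein fillable; see Theorem~\ref{thm:graph}.

\section{Twisted products and virtual overtwistedness}

We refer to \cite{Gei08} and \cite{Hon00a} for Legendrian knots, Legendrian surgery and convex surfaces. We use freely that weakly fillable structures are tight, and that Legendrian surgery preserves weak fillability \cite{EH02}.

Colin showed that a contact connected sum is tight exactly when its summands are, and that every tight structure on $M_1\#M_2$ is such a sum \cite{Col97}. We begin by recording how this interacts with covers.

\begin{lemma}\label{lem:sums}
Let $M=M_1\#\cdots\#M_s$ be closed.
\begin{itemize}
\item[(i)] Every finite cover of $M$ is a connected sum of finite covers of the $M_i$, at least one for each $i$, and copies of $S^1\times S^2$.
\item[(ii)] Given finite covers $M_i'\to M_i$, some finite cover of $M$ is a connected sum of copies of the $M_i'$, at least one for each $i$, and copies of $S^1\times S^2$.
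\item[(iii)] A contact connected sum is universally tight if and only if its summands are.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), cut the cover along the lifts of the summing spheres and cap off with balls. For (ii), let $d_i$ be the degree of $M_i'$ and put $d=\prod d_i$. Take $d/d_i$ copies of $M_i'$ and remove the lifts of the summing balls. There are now $d$ spheres over each side of each summing sphere. Glue them in pairs and take a component of the result.

For a contact connected sum, the decompositions in (i) and (ii) are contact decompositions, with the tight structure on each extra $S^1\times S^2$. By Colin's theorem, all finite covers of the sum are tight exactly when all finite covers of all summands are. Lemma~\ref{lem:dichotomy} now gives (iii).
\end{proof}

\subsection{Surgery on double stabilizations}

Let $N$ be a standard neighborhood of an oriented Legendrian knot $L$, and let $s$ be a trivialization of $\xi\vert_N$ that is tangent to $L$. Let $L'$ be one of $S_+^2(L)$, $S_+S_-(L)$ and $S_-^2(L)$, formed in the interior of $N$. Its rotation number with respect to $s$ is $\rho=2$, $0$ or $-2$, respectively. Legendrian surgery on $L'$ turns $N$ into a contact solid torus $V_\rho$. Topologically this is $(-3)$-surgery on $L$ with respect to its contact framing.

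Part (ii) of the next lemma is a version of \cite[Proposition 5.1]{Gom98}; compare also \cite[Proposition 5.1]{Hon00a}. We include a proof in the form we need.

\begin{lemma}\label{lem:mixed}
\leavevmode
\begin{itemize}
\item[(i)] The Euler number of $V_\rho$ on a meridian disk, relative to $s\vert_{\bdry N}$, is $\rho$, up to a sign that does not depend on $\rho$.
\item[(ii)] If $V_0$ lies in a closed contact manifold $(M,\xi)$ and its core has infinite order in $\pi_1(M)$, then $\xi$ is not universally tight.
\end{itemize}
\end{lemma}

\begin{proof}
On the boundary of a standard neighborhood of a Legendrian knot, the tangent field of a Legendrian ruling of any slope extends over the neighborhood as a trivialization of $\xi$ that is tangent to the knot. Let $N'\subset N$ be a standard neighborhood of $L'$, with such a trivialization $s'$. Legendrian surgery replaces $N'$ by another standard neighborhood, so $s'\vert_{\bdry N'}$ extends over the replacement. The new meridian is a longitude of $L'$, along which $s$ and $s'$ differ by $\rho$ turns. As $s$ is defined on all of $N- N'$, this proves (i).

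For (ii) we may assume $\xi$ is tight. The boundary of $V_0$ has two dividing curves, each meeting a meridian three times. Take a convex meridian disk $D$ bounded by a ruling curve. Its dividing set consists of three arcs, and $\chi(D_+)-\chi(D_-)=0$ by (i). Hence the three arcs are parallel to one another, since the only other configuration has $\chi(D_+)-\chi(D_-)=\pm2$.

The universal cover $\widetilde V_0\cong D^2\times\R$ embeds in the universal cover of $M$. Six dividing lines cut $\bdry\widetilde V_0$ into strips, which we label cyclically by $\Z/6$. A generator $\tau$ of the deck group permutes the lines in two orbits of size three, so it shifts the labels by $\pm2$. Let $D_j=\tau^j(D_0)$ be the lifts of $D$. The dividing set of $D_j$ has one endpoint in each strip, and it joins strip $i$ to strip $a_j-i$ for some odd $a_j\in\Z/6$. Since $a_{j+1}=a_j\pm4$, with a fixed sign, the residues $a_1,a_2,a_3$ take all three odd values.

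Round the edges of the ball between $D_0$ and $D_j$. The dividing arcs on its side join the endpoint of $D_0$ in strip $i$ to the endpoint of $D_j$ in strip $i+\epsilon$, where $\epsilon=\pm1$ is independent of $i$ and $j$. Choose $j\in\{1,2,3\}$ with $a_j=a_0+2\epsilon$. Then each arc of $D_0$ closes up with a single arc of $D_j$, and the boundary sphere has three dividing curves. By Giroux's criterion, every neighborhood of this sphere is overtwisted.
\end{proof}

\subsection{Proof of main theorem}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] A closed irreducible $3$-manifold that is neither spherical nor flat has a finite cover with a virtually overtwisted contact structure.
\item[(ii)] A closed $3$-manifold is stably universally tight if and only if each of its prime summands is spherical, flat, or $S^1\times S^2$.
\end{itemize}
\end{theorem}

\begin{proof}
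Let $M$ be as in (i). If $M$ is hyperbolic or has a hyperbolic JSJ piece, combine Theorems~\ref{thm:criterion} and \ref{thm:finding} below. If $M$ is a non-geometric graph manifold, or is Seifert fibered over a hyperbolic orbifold, apply Theorem~\ref{thm:graph} below. By geometrization, only Nil and Sol manifolds remain, and for these we quote the classification on torus bundles \cite{Gir00,Hon00b}.

A Nil manifold is finitely covered by a circle bundle over $T^2$ with Euler number $|e|\geq3$. Every such bundle has a virtually overtwisted structure \cite{Hon00b}; see also \cite{LS04} for positive $e$. A Sol manifold is finitely covered by a torus bundle whose monodromy has trace greater than $2$. Such a monodromy is encoded by a cyclic string of integers $a_i\geq 2$, not all equal to $2$, and the bundle has at least $\prod(a_i-1)-2$ virtually overtwisted structures \cite{Hon00b}. Squaring the monodromy repeats the string and makes this number positive. This proves (i).

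Suppose each prime summand of $M$ is spherical, flat, or $S^1\times S^2$. By Lemma~\ref{lem:sums}(ii), some finite cover $M'$ is a connected sum of copies of $S^3$, $T^3$ and $S^1\times S^2$. By Lemma~\ref{lem:sums}(i), so is every finite cover of $M'$. All tight structures on these three manifolds are universally tight \cite{Eli92,Kan97}. Colin's theorem and Lemma~\ref{lem:sums}(iii) then show that $M$ is stably universally tight.

Conversely, suppose some prime summand of $M$ is of none of these types, and let $M'$ be any finite cover. Then $M'$ has such a summand as well. By (i), each such summand of $M'$ has a finite cover with a virtually overtwisted structure. Each of the other summands is covered by $S^3$, $T^3$ or $S^1\times S^2$, and these have tight structures. Assemble these covers into a finite cover of $M'$ by Lemma~\ref{lem:sums}(ii), and form the contact connected sum. It is tight by Colin's theorem, and it is not universally tight by Lemma~\ref{lem:sums}(iii).
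\end{proof}

\subsection{Contact structures from taut twisted products}

To put contact structures on a manifold containing a twisted product $W$, we cut $W$ out and glue in an honest product. The new manifold has a taut foliation that we are free to choose on the product. Legendrian surgery then takes us back.

\begin{theorem}\label{thm:criterion}
Suppose a closed irreducible $3$-manifold $M$ contains a taut twisted product with $r_1=\dots=r_k=-3$ for some $k\geq1$. Then $M$ has a weakly fillable, virtually overtwisted contact structure. If the corresponding $k$ cores are linearly independent in $H_1(M;\Q)$, then it has at least $3^k-2^k$ of them with distinct Euler classes.
\end{theorem}

\begin{proof}
Let $W$ be the twisted product, and set
\[ M_0=(M-\operatorname{int}W)\cup(\Sigma\times[-1,1]). \]
Thus $M$ is obtained from $M_0$ by surgery on the curves $C_i\times\{0\}$ with coefficients $r_i$. The surface $\Sigma\times\{-1,1\}$ is incompressible in $M$, since a compression would lower its norm. By \cite[Theorem 5.5]{Gab83}, it is a union of leaves of a cooriented taut foliation $\calF$ of $M$, with the given orientations.

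Each $C_i$ is non-separating, so there is a class $u\in H^1(\Sigma;\Z)$ that is non-zero on all of them. Orient $C_i$ so that $u(C_i)>0$. Let $h$ be a diffeomorphism of $[-1,1]$ that is the identity near the endpoints and satisfies $h(t)=t/2$ for $|t|\leq 1/2$. Foliate $\Sigma\times[-1,1]$ smoothly, transversely to the interval fibers, with holonomy $h^{u(\gamma)}$ around each loop $\gamma$. Together with $\calF$ outside $W$, this gives a cooriented foliation $\calF_0$ of $M_0$ with smooth leaves and continuous tangent planes.

We claim $\calF_0$ is taut. A positive closed transversal of $\calF$ can enter a component of $W$ only through $\Sigma\times\{-1\}$, and it can leave only through $\Sigma\times\{1\}$. Replace each such passage by an interval fiber of the product, followed by a path in $\Sigma\times\{1\}$. A loop made of positive transverse arcs and leafwise paths can be perturbed to a closed transversal. This gives a closed transversal of $\calF_0$ through any chosen leaf of $M-\operatorname{int}W$. One through a component of $\Sigma\times\{-1\}$ meets every leaf in the adjacent component of the product, which proves the claim.

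By the extension of \cite{ET98} due to Bowden \cite{Bow16} and to Kazez and Roberts \cite{KR17}, there are weakly fillable positive contact structures $\xi_0$ on $M_0$ arbitrarily $C^0$-close to $T\calF_0$. Consider the annulus $A_i=C_i\times[-1,1]$. The line field that $\calF_0$ induces on $A_i$ is smooth, and its first return map $h^{u(C_i)}$ sends $[-1/2,1/2]$ into $[-1/4,1/4]$. If $\xi_0$ is close enough to $T\calF_0$, then it is transverse to the interval fibers of $A_i$, and the first return map of its characteristic foliation sends $[-1/2,1/2]$ into itself. This map has a fixed point. So $A_i$ contains a Legendrian knot $L_i$ that is isotopic in $A_i$ to $C_i\times\{0\}$.

The annuli are disjoint, so the $L_i$ together form a link isotopic to the surgery link. Since $\xi_0$ is transverse to $A_i$, the contact framing of $L_i$ is the framing given by $A_i$. That is the surface framing of $C_i\times\{0\}$.

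Hence contact $r_i$-surgery on every $L_i$ produces $M$. As $r_i<0$, each of these surgeries is a sequence of Legendrian surgeries in a neighborhood of $L_i$ \cite{DG04}, so any resulting structure is weakly fillable. Fix the choices for $i>k$. For $i\leq k$, use the solid torus $V_{\rho_i}$ with $\rho_i\in\{-2,0,2\}$. This gives a weakly fillable structure $\xi_\rho$ on $M$ for each $\rho=(\rho_1,\dots,\rho_k)$.

For $i\leq k$, the cube of the suitably oriented core $\gamma_i$ is freely homotopic to $C_i\times\{1\}$. This is an essential curve on an incompressible surface, so $\gamma_i$ has infinite order. By Lemmas~\ref{lem:mixed}(ii) and \ref{lem:dichotomy}, the structure $\xi_\rho$ is virtually overtwisted whenever some $\rho_i$ is $0$. There are $3^k-2^k$ such $\rho$.

Finally, the structures $\xi_\rho$ agree outside the first $k$ solid tori. By Lemma~\ref{lem:mixed}(i), the class $e(\xi_\rho)-e(\xi_{\rho'})$ is Poincar\'e dual to $\sum_{i\le k}\pm(\rho_i-\rho_i')[\gamma_i]$. If the cores are independent, this vanishes only for $\rho=\rho'$.
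\end{proof}

\subsection{Twisted products in finite covers}

Tautness will be certified by the Euler class of a representation.

\begin{lemma}\label{lem:milnorwood}
Let $W$ be a connected twisted product in a closed irreducible $3$-manifold $M$. If $\pi_1(W)$ embeds in $\pi_1(M)$ as a retract, then $W$ is taut.
\end{lemma}

\begin{proof}
Write $r_i=-p_i/q_i$ in lowest terms with $p_i>0$. Enlarge the $i$th surgery solid torus so that it replaces $N(C_i)\times[-1,1]$. Then $W$ deformation retracts to the union of $\Sigma\times\{1\}$ and these solid tori, and the $i$th of them meets $\Sigma\times\{1\}$ in an annulus that winds $p_i$ times around it. Therefore
\[ \pi_1(W)=\langle\pi_1(\Sigma),\gamma_1,\dots,\gamma_m\mid\gamma_i^{p_i}=C_i\rangle. \]
The holonomy of a hyperbolic metric on $\Sigma$ sends each $C_i$ to a hyperbolic element of $\mathrm{PSL}_2(\R)$, and hyperbolic elements have roots of all orders. So the holonomy extends to $\pi_1(W)$ and then, through the retraction, to $\pi_1(M)$.

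Let $e\in H^2(M;\Z)$ be the Euler class of this representation, with its sign chosen so that $\langle e,[\Sigma\times\{1\}]\rangle=|\chi(\Sigma)|$. It takes the same value on the homologous surface $\Sigma\times\{-1\}$. The Milnor--Wood inequality \cite{Woo71} gives $|\langle e,[F]\rangle|\leq\chi_-(F)$ for every closed oriented surface $F$ in $M$. Hence $\Sigma\times\{-1,1\}$ is norm-minimizing. As $e$ is positive on both components, no non-empty union of them is null-homologous.
\end{proof}

\begin{theorem}\label{thm:finding}
A closed irreducible $3$-manifold that is hyperbolic or has a hyperbolic JSJ piece has a finite cover containing a connected taut twisted product with $r_1=-3$.
\end{theorem}

\begin{proof}
Call the manifold $M$, and take $S$ and $H$ from Theorem~\ref{thm:sun} with $n=6$. After passing to a finite cover, there is a retraction $r\colon\pi_1(M)\to H$. The cover of $M$ corresponding to $H$ has an irreducible compact core $B$ \cite{Sco73}. A retract of a residually finite group is separable, so $B$ embeds in an intermediate finite cover \cite[Lemma 1.4]{Sco78}. The retraction restricts to that cover. We may thus assume that $B\subset M$.

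First we identify $B$. Form a model $B_0$ from $S\times I$ and two solid tori by gluing $\bdry_iS\times I$ to an annulus that winds six times around the $i$th solid torus. It is irreducible, its boundary is incompressible, and its fundamental group is $H$. Its characteristic submanifold consists of $S\times I$ and the two solid tori, separated by product neighborhoods of the two annuli. In particular $H$ is neither cyclic nor a non-trivial free product, so $\bdry B$ is incompressible too. Both manifolds are aspherical, so they are homotopy equivalent.

By Johannson's theorem \cite[Theorem 24.2]{Joh79}, a homotopy equivalence $B\to B_0$ can be deformed to restrict to a homotopy equivalence of the characteristic submanifolds and to a homeomorphism of the closures of their complements. The two components with cyclic fundamental group are then solid tori $U_1$ and $U_2$, each with one frontier annulus winding six times. The remaining component has non-abelian free fundamental group, so it is an $I$-bundle. Its base is homotopy equivalent to $S$ by a map that is a homeomorphism on the boundary, and so is homeomorphic to $S$. The bundle is trivial because $B$ and $S$ are orientable. Thus
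\[ B=(S\times I)\cup U_1\cup U_2, \]
where $U_i$ has core $c_i$ and $\bdry_iS\times I$ winds six times around $U_i$. We have no information on the meridional twisting of these annuli.

Next we pass to cyclic covers. Orient $\bdry S$ as the boundary of $S$. Define $\theta\colon H\to\Z$ by $\theta(c_1)=1$ and $\theta(c_2)=-1$, letting $\theta$ on $\pi_1(S)$ be six times the intersection number with a suitably oriented arc joining the two boundary components. For $d=2,4$, let $M_d$ be the cover of $M$ defined by $\theta\circ r$ modulo $d$. The preimage $B_d$ of $B$ is connected, and $r$ restricts to a retraction $\pi_1(M_d)\to\pi_1(B_d)$.

Each $U_i$ has connected preimage $U_{i,d}$. Since $\gcd(6,d)=2$, the preimages of $S$ and of each $\bdry_iS$ have two components. So $B_d$ contains two product pieces, and each of them meets each $U_{i,d}$ in one annulus. That annulus winds $\operatorname{lcm}(6,d)/d=3$ times around $U_{i,d}$.

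On $\bdry U_{i,d}$, let $\mu$ be the meridian and $\sigma$ the slope of the two annuli. Replace $U_{i,d}$ by a solid torus whose meridian $\nu$ meets $\sigma$ once. The annuli become longitudinal, so the $I$-bundle structure extends across the new solid torus. Doing this for $i=1,2$ turns $B_d$ into an $I$-bundle over the closed surface $\Sigma$ formed from the two lifts of $S$. The oriented boundaries of these lifts are parallel on each $\bdry U_{i,d}$, so reversing the orientation of one lift orients $\Sigma$. The $I$-bundle is therefore a product. The two curves along which the lifts are joined are non-separating, and $\chi(\Sigma)<0$.

Orient the slopes so that $(\nu,\sigma)$ is a meridian--longitude basis of the new solid torus and $\mu=3\nu+q\sigma$. Then $B_d$ is recovered by surgery with coefficient $3/q$ against the surface framing. Replacing $\nu$ by $\nu\pm\sigma$ changes $q$ by $3$, so we may arrange that $q\in\{-1,-2\}$. Hence $B_d$ is a twisted product, and each of its two coefficients is $-3$ or $-3/2$.

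If the coefficient at $U_{1,2}$ is $-3$, take $d=2$. Otherwise $\mu=3\nu-2\sigma$ on $\bdry U_{1,2}$, so $\nu$ winds twice and $\sigma$ winds three times around $U_{1,2}$. The double cover $U_{1,4}\to U_{1,2}$ then corresponds on the boundary to the sublattice with oriented basis $\nu'=\nu$ and $\sigma'=2\sigma$. Here $\sigma'$ is the slope of the lifted annuli, and the meridian is $3\nu'-\sigma'$. So the coefficient at $U_{1,4}$ is $-3$, and we take $d=4$.

In either case $B_d$ is taut in $M_d$ by Lemma~\ref{lem:milnorwood}.
\end{proof}

\begin{remark}
The last double cover is what allows us to prescribe the orientation. Contact $(-3/2)$-surgery yields only two structures on the solid torus, and both are universally tight \cite{Hon00a}.
\end{remark}

\begin{theorem}\label{thm:counting}
For each closed hyperbolic $3$-manifold $M$ there is an integer $d$ with the following property. For every $k\geq1$, some cover of $M$ of degree $dk$ carries at least $3^k-2^k$ weakly fillable, virtually overtwisted contact structures that are pairwise non-homotopic as oriented plane fields.
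\end{theorem}

\begin{proof}
Let $W\subset M'$ be the twisted product constructed in Theorem~\ref{thm:finding}, and put $K=\pi_1(W)$. The homomorphism $\theta$ is non-zero on its first core $\gamma$. Being a retract, $K$ is quasiconvex in $\pi_1(M')$. It has infinite index because $\chi(W)<0$. By \cite{Arz01} there is an element $t$ of infinite order such that $\langle K,t\rangle\cong K*\langle t\rangle$ is quasiconvex. By \cite{Ago13} and \cite{HW08}, this subgroup is a retract of $\pi_1(M'')$ for some finite cover $M''$ of $M'$. The submanifold $W$ lifts homeomorphically to $M''$. Let $d$ be the degree of $M''\to M$.

Compose the retraction with the homomorphism $K*\langle t\rangle\to\Z/k$ that kills $K$ and sends $t$ to $1$. In the corresponding cover $M''_k$, the preimage of $W$ consists of $k$ disjoint copies of $W$. Their union is taut, because the pullback of the class $e$ from Lemma~\ref{lem:milnorwood} takes the value $|\chi(\Sigma)|$ on each of the $2k$ boundary surfaces.

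The group $\pi_1(M''_k)$ retracts onto
\[ K*tKt^{-1}*\cdots*t^{k-1}Kt^{1-k}*\langle t^k\rangle, \]
and the $k$ lifts of $\gamma$ are represented by the elements $t^j\gamma t^{-j}$. Applying $\theta$ to one free factor at a time shows that they are linearly independent in $H_1(M''_k;\Q)$. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Plumbings and graph manifolds}

For graph manifolds we use Stein plumbings. A {\em plumbing graph} is a finite connected graph with signed edges, in which each vertex $v$ has a genus $g_v\geq0$ and an Euler number $e_v$. Write $b_v$ for the valence of $v$. The boundary of the associated plumbing of disk bundles is a union of circle bundles over surfaces $F_v$ of genus $g_v$ with $b_v$ boundary components. The Stein structures in the next lemma are well known; see \cite{Gom98,EL19}.

\begin{lemma}\label{lem:plumbing}
Let $Y$ be the boundary of a plumbing with $e_v\leq 2g_v-2$ for all $v$. Suppose that some vertex $w$ has $e_w\leq2g_w-4$ and that its circle fiber has infinite order in $\pi_1(Y)$. Then $Y$ has a Stein fillable, virtually overtwisted contact structure.
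\end{lemma}

\begin{proof}
The cotangent disk bundle of a closed surface of genus $g_v$ has Euler number $2g_v-2$. Give it the Weinstein handle decomposition coming from a Morse function with one maximum and with a minimum at each plumbing point. To plumb, identify two $0$-handles by a unitary map of $\mathbb{C}^2$ that takes $\R^2$ to $i\R^2$. The maps $(z_1,z_2)\mapsto(iz_1,\pm iz_2)$ realize the two signs of an edge. The result has one $2$-handle for each vertex, whose belt circle is the circle fiber.

Stabilize the attaching knot of this $2$-handle $2g_v-2-e_v$ times. That lowers the Euler number to $e_v$, and gives a Stein domain bounded by $Y$ \cite{Gom98}. At $w$ we may use stabilizations of both signs. Then $Y$ contains a copy of $V_0$ whose core is the fiber at $w$, and Lemma~\ref{lem:mixed}(ii) applies.
\end{proof}

\begin{theorem}\label{thm:graph}
Let $M$ be a closed irreducible $3$-manifold that is either a non-geometric graph manifold or Seifert fibered over a hyperbolic orbifold. Then $M$ has a finite cover with a Stein fillable, virtually overtwisted contact structure.
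\end{theorem}

\begin{proof}
We find covers that raise the genera and leave the Euler numbers unchanged.

In the Seifert case we may assume that $M$ is a circle bundle with Euler number $e$ over an orientable surface of genus $g\geq2$. Pull the bundle back along a degree $k$ cover of the base. Its Euler number becomes $ke$, so it has a fiberwise $k$-fold cover. That cover has Euler number $e$ and genus $g'$ with $2g'-2=k(2g-2)$. Lemma~\ref{lem:plumbing} applies for large $k$.

In the non-geometric case, we may assume that each JSJ piece is the product of a circle and an orientable surface of genus at least $2$ \cite[Lemma 2.1]{KL98}. Each such surface has a connected double cover that is trivial over its boundary. Gluing the corresponding covers of the pieces, we may also assume that each piece has at least two boundary tori. By Neumann's normal form \cite{Neu81}, the manifold $M$ bounds a plumbing with one vertex for each JSJ piece, in which all other vertices have $g_v=0$, $b_v=2$ and $e_v\leq-2$.

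Let $f_v$ be the fiber of $P_v=F_v\times S^1$. On each boundary torus of $P_v$, the fiber of the neighboring piece is a section. The Euler number $e_v$ is determined by the relation
\begin{equation}\label{eq:euler}
e_v[f_v]+\sum\pm[f_{v'}]=0\quad\text{in }H_1(P_v),
\end{equation}
where the sum runs over the boundary tori and the signs are those of the edges.

Let $k$ be an odd prime. As $b_v\geq2$, there are $b_v$ non-zero residues modulo $k$ with sum zero. So $F_v$ has a $k$-fold cyclic cover $F_v'$ in which each boundary circle has connected preimage. Take its product with the $k$-fold cover of $S^1$. Over each boundary torus $T$, the resulting cover of $P_v$ corresponds to the subgroup $k\pi_1(T)$. These covers therefore glue to a cover $M_k\to M$ of degree $k^2$.

In $M_k$ the neighboring fibers are again sections, and each new fiber projects to $k$ times the old one. Since $[f_v]$ has infinite order in $H_1(P_v)$, relation \eqref{eq:euler} shows that $M_k$ bounds a plumbing with the same graph, signs and Euler numbers. Its genera satisfy
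\[ 2g_v'-2+b_v=k(2g_v-2+b_v). \]
The vertices with $g_v=0$ and $b_v=2$ are unchanged, and still have $e_v\leq 2g_v'-2$. For large $k$, every other vertex has $e_v\leq2g_v'-4$. Its fiber has infinite order because JSJ pieces are $\pi_1$-injective. Lemma~\ref{lem:plumbing} completes the proof.
\end{proof}

\section{Examples}

We close by showing that the passage to covers cannot be dropped from either direction of Theorem~\ref{thm:main}, and by giving a family in which the degree is explicit.

\subsection{Seifert fibered spaces}

Legendrian surgery on the mixed double stabilization of the standard Legendrian unknot gives a virtually overtwisted structure on $L(4,1)$ \cite{Gom98}. This manifold is spherical, and so is stably universally tight.

In the other direction, $(2n-1)$-surgery on the torus knot $T_{2,2n+1}$ has no tight contact structure at all \cite{LS09}. It is Seifert fibered over a sphere with cone points of orders $2$, $2n+1$ and $2n+3$, and this orbifold is hyperbolic for $n\geq2$. Theorem~\ref{thm:graph} thus gives the following.

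\begin{cor}
For $n\geq2$, the manifold $S^3_{2n-1}(T_{2,2n+1})$ has no tight contact structure, but it has a finite cover with a Stein fillable, virtually overtwisted one. \qed
\end{cor}

\subsection{Plumbings with two vertices}

Let $Y_{a,b}$ be the boundary of a plumbing with two vertices of genus $1$, joined by two edges of any signs, and with Euler numbers $a$ and $b$. For an odd prime $k$, the cover in the proof of Theorem~\ref{thm:graph} has two vertices of genus $k$ and the same Euler numbers. Reversing orientation negates $a$ and $b$. Lemma~\ref{lem:plumbing} therefore gives an explicit degree.

\begin{prop}
If $k$ is an odd prime with $2k-4\geq\max(|a|,|b|)$, then $Y_{a,b}$ has a cover of degree $k^2$ that carries a Stein fillable, virtually overtwisted contact structure for each of its two orientations. \qed
\end{prop}

\end{document}
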